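\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true, linkcolor=black]{hyperref}
\usepackage[margin=3.3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mn}{\mathcal{N}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\mpp}{\mathcal{P}}
\newcommand{\mq}{\mathcal{Q}}
\newcommand{\mz}{\mathcal{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hE}{\widehat{E}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title[Counting intermediate subalgebras]{Counting intermediate subalgebras with the Cauchy--Schwarz inequality}
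\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bounds of Bakshi and Gupta on the number of
intermediate subalgebras of an irreducible inclusion of finite Watatani index
$\ell$, both for simple unital $C^*$-algebras and for $\sigma$-finite factors
of type $III$. One application of the Cauchy--Schwarz inequality shows that the
Jones projections of two distinct intermediate subalgebras make an angle of at
least $\pi/4$. A comparison of volumes then leads to the bound
$\min\{4^{\ell},\ell^{\ell}\}$. The same computation proves their finiteness
theorem for inclusions of finite von Neumann algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The index of a subfactor, introduced by Jones \cite{Jo} and extended to
arbitrary factors by Kosaki \cite{Ko} and to $C^*$-algebras by Watatani
\cite{Wa}, behaves in many ways like the order of a finite group. In
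particular, an irreducible inclusion of finite index has a finite {\it lattice}
of intermediate subalgebras. This is due to Watatani \cite{Wa2} for factors of
type $II_1$, to Teruya and Watatani \cite{TW} for type $III$, and to Ino and
Watatani \cite{IW} for simple unital $C^*$-algebras. For subfactors of index
$\ell$, Longo \cite{Lo} obtained the bound $(\ell^2)^{\ell^2}$ and asked if
$\ell^\ell$ would do. Bakshi, Das, Liu and Ren \cite{BDLR} settled the type
$II_1$ case by attaching unit vectors to intermediate subfactors and turning
the question into a packing problem.

Bakshi and Gupta \cite[Theorems 5.18 and 5.20]{BG} then proved that an
irreducible inclusion $B\subset A$ of simple unital $C^*$-algebras with
$\ell=[A:B]_0<\infty$ has at most
\[
\min\big\{9^{\ell^2},(\ell^2)^{\ell^2}\big\}
\]
intermediate $C^*$-subalgebras, and that an irreducible $\sigma$-finite
subfactor of type $III$ has at most $\min\{9^\ell,\ell^\ell\}$ intermediate
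subfactors. They construct traces and a Fourier theory on the relative
commutants, study two auxiliary operators in order to separate the {\it
minimal} intermediate subalgebras, and finish by a recursion on the index.

Better bounds have appeared since. Bakshi, Guin and Jana \cite{BGJ} obtained
$9^\ell$ for simple $C^*$-algebras from the same separation theorem. Let $A_1$
be the basic construction and $n=\dim(B'\cap A_1)$. Azzouz, M.~Ghosh and
Palcoux \cite{AGP} obtained $2^{n-1}$, along with $n\le\ell$. They use the
exchange relations for Frobenius subalgebras, the vanishing of Hochschild
cohomology and B\'ezout's inequality. The work closest to ours is that of
I.~Ghosh and Kumar \cite{GK}, who dispense with the recursion and bound the
whole lattice in terms of a kissing number. To separate two incomparable
subalgebras $C$ and $D$, they prove that the dual expectation is a trace on
$B'\cap A_1$, construct the projection onto $\mathrm{span}\,DC$, compute its
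trace, and apply a lower bound for the trace of a right $C$-linear projection.
Comparable pairs are treated through the gap between the index values $1$ and
$2$. Both \cite{AGP} and \cite{GK} count the subalgebras that admit a
compatible conditional expectation. To recover the statement of \cite{BG} from
them, one adds a theorem of Izumi \cite{I}.

Our purpose is to show that the separation needs no trace, no product
projection and no distinction between kinds of pairs. Given $x\in C\setminus
D$, we subtract from $x$ its component in $D$ and apply the Cauchy--Schwarz
inequality once. This gives $\cos\theta\le\sin\theta$ for the angle $\theta$
between the Jones projections of $C$ and $D$ (Theorem \ref{rigidity}), and the
index gap comes out as a special case. The inequality itself also follows from
the finer estimates of \cite{GK}; our contribution is its proof. The resulting
bound $\min\{4^\ell,\ell^\ell\}$ implies those of \cite{BDLR,BG,BGJ}, though it
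is weaker than those of \cite{AGP,GK}.

In Section 2, we recall the basic construction and give direct proofs of the
two known facts that we need, namely, that $n\le \ell$ and that every
intermediate subalgebra has a Jones projection. Thus the argument rests only on
textbook facts about $C^*$-algebras and Hilbert modules. In Section 3, we prove
the angle estimate and deduce the two bounds of Bakshi and Gupta (Theorem
\ref{bound} and Corollary \ref{typeIII}). Finally, in Section 4, we obtain
their finiteness theorem for finite von Neumann algebras \cite[Theorem
6.4]{BG} from the same computation, which replaces the perturbation theory used
there.

\section{Inclusions of unital $C^*$-algebras with finite index}

Throughout, $B\subset A$ is a unital inclusion of $C^*$-algebras and $E:A\to B$
is a conditional expectation of {\it finite index}. This means that there is a
finite set $\{\lambda_i\}\subset A$, called a {\it quasi-basis}, such that
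\[
x=\sum_i\lambda_iE(\lambda_i^*x)=\sum_iE(x\lambda_i)\lambda_i^*
\quad\text{for all } x\in A .
\]
The element $\Ind(E)=\sum_i\lambda_i\lambda_i^*$ is central in $A$, and we put
$\ell=\|\Ind(E)\|$. The inclusion is {\it irreducible} if $B'\cap A=\C$. In
that case $\Ind(E)=\ell$, and $E$ is the only conditional expectation onto $B$
\cite[Corollary 1.4.3]{Wa}; so $\ell$ is the minimal index $[A:B]_0$.

\subsection{The basic construction as an inner product module}

The material of this subsection is standard; see \cite{Wa}. Writing $x$ as the
product of the row $(\lambda_i)$ and the column $(E(\lambda_i^*x))$ gives the
Pimsner--Popa inequality $x^*x\le\ell E(x^*x)$. Hence $A$ is a Hilbert
$B$-module for the inner product $E(x^*y)$. The {\it basic construction} $A_1$
is the $C^*$-algebra of its adjointable operators. It contains $A$, acting by
left multiplication, and the projection $e_B:x\mapsto E(x)$, which commutes
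with $B$. For $T\in A_1$ and $x\in A$, we write $Tx$ for the product in $A_1$
and $T(x)$ for the value of $T$ at $x$. By the definitions,
\[
e_Bxe_B=E(x)e_B,\qquad Txe_B=T(x)e_B,\qquad \sum_i\lambda_ie_B\lambda_i^*=1 .
\]
In particular, $T=\sum_iT(\lambda_i)e_B\lambda_i^*$, and so
$A_1=\mathrm{span}\,Ae_BA$.

Define $\hE:A_1\to A$ by $\hE(T)=\sum_iT(\lambda_i)\lambda_i^*$. (This is
$\Ind(E)$ times the dual conditional expectation.) Then
\[
\hE(xe_By)=xy,\qquad \hE(1)=\Ind(E),\qquad
\hE(TT^*)=\sum_iT(\lambda_i)T(\lambda_i)^* ,
\]
so $\hE$ is a faithful positive $A$-bimodule map. We equip $A_1$ with the
$A$-valued inner product and the norm
\[
\la S,T\ra=\hE(S^*T),\qquad \|T\|_2=\|\la T,T\ra\|^{1/2}.
\]
The Cauchy--Schwarz inequality \cite[Proposition 1.1]{La} states that
$\la S,T\ra^*\la S,T\ra\le\|S\|_2^2\,\la T,T\ra$. Since
$T^*y^*yT\le\|y\|^2T^*T$, it implies that
\begin{equation}\label{CS}
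\|\la S,yT\ra\|\le\|S\|_2\,\|y\|\,\|T\|_2\quad\text{for } S,T\in A_1,\ y\in A.
\end{equation}
We also have
\begin{equation}\label{eval}
\la T,xe_B\ra=T^*(x)\quad\text{and}\quad\la xe_B,xe_B\ra=E(x^*x).
\end{equation}
Thus $T^*(x)^*T^*(x)\le\|T\|_2^2E(x^*x)$, and applying $E$ gives
$\|T\|\le\|T\|_2$. Taking $T=h^{1/2}$ and using the Pimsner--Popa inequality,
we get
\begin{equation}\label{PP}
\|h\|\le\|\hE(h)\|\le\ell\,\|E(\hE(h))\|\quad\text{for all positive } h\in A_1 .
\end{equation}

\subsection{Dimension of the relative commutant}

If $S,T\in B'\cap A_1$, then $\la S,T\ra\in B'\cap A$. So, for an irreducible
inclusion, $B'\cap A_1$ is an ordinary inner product space. The following
estimate is known (see \cite{BGJ,AGP,GK}). We derive it from Bessel's
inequality.

\begin{proposition}\label{dimension}
If $B\subset A$ is irreducible, then $\dim_{\C}(B'\cap A_1)\le\ell$.
\end{proposition}

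\begin{proof}
Let $T_1,\dots,T_n$ be an orthonormal basis of a finite dimensional $*$-closed
subspace of $B'\cap A_1$. It suffices to show that $n\le\ell$. By \eqref{eval},
expanding $\la R,R\ra\ge0$ for $R=xe_B-\sum_kT_k\la T_k,xe_B\ra$ gives
\[
\sum_kT_k^*(x)^*\,T_k^*(x)\le E(x^*x)\quad\text{for all } x\in A .
\]
Applying $E$, we see that $\sum_kT_kT_k^*\le1$ as an operator on the Hilbert
$B$-module $A$. Applying $\hE$ to this gives $\sum_k\|T_k^*\|_2^2\le\ell$. Now
write $T_k^*=\sum_ja_{kj}T_j$ with $a_{kj}\in\C$. From $(T_k^*)^*=T_k$ we get
$\sum_j\overline{a_{kj}}\,a_{jk}=1$ for each $k$. Hence
\[
n=\sum_{k,j}\overline{a_{kj}}\,a_{jk}\le\sum_{k,j}|a_{kj}|^2
=\sum_k\|T_k^*\|_2^2\le\ell .\qedhere
\]
\end{proof}

\subsection{Jones projections of intermediate $C^*$-subalgebras}

Let $\mathcal{L}(B,A)$ be the set of all $C^*$-algebras $C$ with $B\subseteq
C\subseteq A$. For such a $C$, let $K_C$ be the closed linear span of $Ce_BC$
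in $A_1$. The relations $e_Bxe_B=E(x)e_B$ and $\hE(xe_By)=xy$ show that $K_C$
is a $C^*$-algebra and a $C$-bimodule, and that
\begin{equation}\label{K}
K_C\,A\,K_C\subseteq K_C,\qquad \hE(K_C)\subseteq C .
\end{equation}

\begin{definition}
If $K_C$ has a unit, we denote it by $e_C$ and call it the {\it Jones
projection} of $C$.
\end{definition}

This is the usual orthogonal projection of $A$ onto $C$. For $C=B$ it is the
projection $e_B$ above, and $e_A=1$. If $C\subseteq D$ both have Jones
projections, then $e_C\le e_D$, because $K_C\subseteq K_D$.

\begin{lemma}\label{vector}
Suppose that $C$ has a Jones projection. Then $\hE(e_C)\in\mz(C)$ and
$\hE(e_C)\ge1$. The element $v_C:=\hE(e_C)^{-1/2}e_C$ is self-adjoint, and
\[
v_C\in C'\cap A_1,\qquad\la v_C,v_C\ra=1,\qquad
\la v_C,xv_C\ra\in C\ \text{ for all } x\in A .
\]
\end{lemma}

\begin{proof}
For $c\in C$, both $ce_C$ and $e_Cc$ lie in $K_C$, so $ce_C=e_Cce_C=e_Cc$. Thus
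$\hE(e_C)$ commutes with $C$. It lies in $C$ by \eqref{K}, and it dominates
$\hE(e_B)=1$. So $v_C$ is a self-adjoint element of $K_C$ which commutes with
$C$, and $\hE(v_C^2)=1$. Finally, $\hE(v_Cxv_C)\in C$ by \eqref{K}.
\end{proof}

The next lemma is essentially due to Izumi; see \cite[Proposition 6.1]{I}. It
is the only place where simplicity is used.

\begin{lemma}\label{exists}
If $B$ is simple, then every $C\in\mathcal{L}(B,A)$ has a Jones projection.
\end{lemma}

\begin{proof}
The set $\Lambda=\{h\in K_C:h\ge0,\ \|h\|<1\}$ is directed upwards and is an
approximate unit of $K_C$ \cite[Theorem 1.4.2]{Pe}. We show that it is a Cauchy
net; its limit is then a unit. Let $\phi=E\circ\hE$, a positive $B$-bimodule
map, and let $s=\sup_{h\in\Lambda}\|\phi(h)\|\le\ell$.

Given $\varepsilon>0$, choose $h\in\Lambda$ with $\|\phi(h)\|>s-\varepsilon$.
The positive part $g\in B$ of $\phi(h)-(s-\varepsilon)$ is non-zero, and
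$g\phi(h)g\ge(s-\varepsilon)g^2$. As $B$ is simple and unital, there are
finitely many $b_j\in B$ with $\sum_jb_jg^2b_j^*=1$. Then
$k=\sum_jb_jghgb_j^*$ lies in $\Lambda$ and $\phi(k)\ge s-\varepsilon$. For
every $k'\ge k$ in $\Lambda$ we therefore have
$0\le\phi(k'-k)\le\varepsilon$, and \eqref{PP} gives
$\|k'-k\|\le\ell\varepsilon$.
\end{proof}

\section{The angle between two Jones projections}

In this section, $B\subset A$ is irreducible. So $\hE(e_C)$ is a scalar, and
$v_C=e_C/\|e_C\|_2$ is a unit vector in the Hilbert space $B'\cap A_1$. We
work with $e_C$ itself, whereas the interior angle of \cite{BDLR,BG,GK} is
defined through $e_C-e_B$.

\subsection{Rigidity of the angle}

\begin{theorem}\label{rigidity}
Let $C,D\in\mathcal{L}(B,A)$ be distinct and have Jones projections. Then
\[
|\la v_C,v_D\ra|^2\le\tfrac12 .
\]
\end{theorem}

\begin{proof}
By symmetry, we may assume that there is an $x\in C\setminus D$. Put
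\[
t=\la v_C,v_D\ra\in\C,\qquad z=\la v_D,xv_D\ra\in D,\qquad y=x-z\ne0 .
\]
Since $x$ commutes with $v_C$ and $z$ commutes with $v_D$,
\begin{equation}\label{key}
\la v_C,yv_D\ra=\hE(xv_Cv_D)-\hE(v_Cv_Dz)=xt-tz=ty ,
\end{equation}
while $\la v_D,yv_D\ra=z-z=0$. Hence $ty=\la v_C-\bar tv_D,\,yv_D\ra$, and
\eqref{CS} gives
\[
|t|\,\|y\|\le\|v_C-\bar tv_D\|_2\,\|y\|=\sqrt{1-|t|^2}\;\|y\| .
\]
Thus $|t|^2\le1-|t|^2$.
\end{proof}

\begin{remark}
The constant is attained by $C=B$ and $D=A$ when $\ell=2$. For factors of type
$II_1$, the identity \eqref{key} is a special case of a formula of Grossman and
Jones \cite[\S3.2]{GJ}, who identify $y\mapsto\la v_C,yv_D\ra$ with a multiple
of the projection onto $\mathrm{span}\,CD$. We need this map only on $C+D$,
where it is immediate to compute.
\end{remark}

\subsection{Bounds for the number of intermediate subalgebras}

Since $\ell\ge\hE(e_B)=1$, the following theorem contains \cite[Theorem
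5.18]{BG}. It does not assume that $A$ is simple.

\begin{theorem}\label{bound}
Let $B\subset A$ be an irreducible inclusion of unital $C^*$-algebras with a
conditional expectation of finite index $\ell=[A:B]_0$, and let $B$ be simple.
Then
\[
|\mathcal{L}(B,A)|\le\min\{4^\ell,\ell^\ell\}.
\]
\end{theorem}

\begin{proof}
The self-adjoint elements of $B'\cap A_1$, with the norm $\|\cdot\|_2$, form a
Euclidean space of dimension $n\le\ell$ (Proposition \ref{dimension}). Each
$C\in\mathcal{L}(B,A)$ gives a unit vector $v_C$ in this space (Lemmas
\ref{vector} and \ref{exists}). For $C\ne D$, Theorem \ref{rigidity} yields
\[
\|v_C-v_D\|_2^2\ge2-\sqrt2>(2/3)^2 .
\]
So the balls of radius $1/3$ centred at the $v_C$ are pairwise disjoint, and
they lie in the ball of radius $4/3$ centred at $0$. Comparing volumes, as in
\cite{BDLR}, we get $|\mathcal{L}(B,A)|\le4^n\le4^\ell$. This proves the
theorem when $\ell\ge4$.

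Suppose that $\ell<4$. If $C\subsetneq D$, then $e_Ce_D=e_C$, and Theorem
\ref{rigidity} reads $\hE(e_D)\ge2\hE(e_C)$. As $\hE(e_B)=1$ and
$\hE(e_A)=\ell$, no $C^*$-algebra lies strictly between $B$ and $A$, and
$B\ne A$ forces $\ell\ge2$. Hence $|\mathcal{L}(B,A)|\le\ell\le\ell^\ell$.
\end{proof}

The answer to Longo's question given in \cite[Theorem 5.20]{BG} is now a
special case.

\begin{corollary}\label{typeIII}
An irreducible inclusion $N\subset M$ of $\sigma$-finite factors of type $III$
with finite index $\ell=[M:N]_0$ has at most $\min\{4^\ell,\ell^\ell\}$
intermediate subfactors. The same holds for factors of type $II_1$.
\end{corollary}

\begin{proof}
In both cases $N$ is a simple unital $C^*$-algebra, and every intermediate
subfactor belongs to $\mathcal{L}(N,M)$.
\end{proof}

\section{Intermediate subalgebras of finite von Neumann algebras}

Without irreducibility, the inner product $t$ in \eqref{key} need not be a
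scalar, and a commutator $zt-tz$ appears. It does no harm as long as it lies in
$D$. This observation proves \cite[Theorem 6.4]{BG}, with an explicit bound.
(For bounds up to unitary conjugacy in greater generality, see \cite{AGP}.)

\begin{theorem}\label{vN}
Let $\mn\subset\mm$ be a unital inclusion of von Neumann algebras, and let
$\tr$ be a faithful normal tracial state on $\mm$. Suppose that the
$\tr$-preserving conditional expectation $E:\mm\to\mn$ has finite index, that
$r=\dim\mz(\mn)$ is finite, and that $\mn'\cap\mm$ is either $\mz(\mn)$ or
$\mz(\mm)$. Then there are at most $5^{r^2\ell^4}$ intermediate von Neumann
subalgebras, where $\ell=\|\Ind(E)\|$.
\end{theorem}

\begin{proof}
We use Section 2 with $B=\mn$, $A=\mm$ and $A_1=\mm_1$.
\smallskip

\noindent\textbf{Step I:} Every intermediate von Neumann algebra $\mpp$ has a
Jones projection.

The $\tr$-preserving expectation $F:\mm\to\mpp$ satisfies $E\circ F=E$. Put
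$\mu_i=F(\lambda_i)$. For $c\in\mpp$, applying $F$ to
$c=\sum_i\lambda_iE(\lambda_i^*c)$ gives $c=\sum_i\mu_iE(\mu_i^*c)$. So the
self-adjoint element $\sum_i\mu_ie_{\mn}\mu_i^*$ of $K_{\mpp}$ is a left unit,
and hence a unit. Let $v_{\mpp}$ be as in Lemma \ref{vector}.
\smallskip

\noindent\textbf{Step II:} If $\mpp\ne\mq$, then
$\delta:=\|v_{\mpp}-v_{\mq}\|_2\ge1/2$.

We may assume that there is an $x\in\mpp\setminus\mq$. Put
$t=\la v_{\mpp},v_{\mq}\ra\in\mn'\cap\mm$, so that
$\|1-t\|=\|\la v_{\mq}-v_{\mpp},v_{\mq}\ra\|\le\delta$. Take any $z\in\mq$ and
put $y=x-z$. As in \eqref{key},
\[
\la v_{\mpp}-v_{\mq},yv_{\mq}\ra=yt+(zt-tz)-\la v_{\mq},yv_{\mq}\ra .
\]
Either hypothesis on $\mn'\cap\mm$ gives $zt-tz\in\mq$, and the last term lies
in $\mq$ by Lemma \ref{vector}. Therefore $x$ is congruent to
$y(1-t)+\la v_{\mpp}-v_{\mq},yv_{\mq}\ra$ modulo $\mq$, and \eqref{CS} yields
\[
0<\mathrm{dist}(x,\mq)\le2\delta\,\|x-z\| .
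\]
Taking the infimum over $z\in\mq$, we get $\delta\ge1/2$.
\smallskip

\noindent\textbf{Step III:} The count.

Let $\sigma$ be the sum of the $r$ characters of $\mz(\mn)$. Since $E\circ\hE$
maps $\mn'\cap\mm_1$ into $\mz(\mn)$, we have a positive functional
$\omega=\sigma\circ E\circ\hE$ on $\mn'\cap\mm_1$. It satisfies
$\omega(1)\le r\ell$ and, by \eqref{PP}, $\omega(h)\ge\|h\|/\ell$ for $h\ge0$.
So a family of pairwise orthogonal positive elements of norm one in
$\mn'\cap\mm_1$ has at most $r\ell^2$ members. A maximal abelian $*$-subalgebra
of this $C^*$-algebra thus has dimension at most $r\ell^2$, whence
$n:=\dim(\mn'\cap\mm_1)\le r^2\ell^4$.

In the self-adjoint part of $\mn'\cap\mm_1$, the open $\|\cdot\|_2$-balls of
radius $1/4$ centred at the $v_{\mpp}$ are pairwise disjoint by Step II, and
they lie in the ball of radius $5/4$ centred at $0$. Hence there are at most
$5^n$ of them.
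\end{proof}

\end{document}
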